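\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{claim}{Claim}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ddb}{\sqrt{-1}\partial\bar\partial}
\newcommand{\heat}{\left(\frac{\partial}{\partial t}-\Delta\right)}
\newcommand{\heats}{\left(\frac{\partial}{\partial s}-\hat\Delta\right)}

\begin{document}

\title[K\"ahler Ricci flow by linear smoothing]{The K\"ahler Ricci flow
from uniformly equivalent metrics: a proof by linear smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau and Lee showed that the K\"ahler Ricci flow can be started from every
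smooth K\"ahler metric lying between two multiples of a complete K\"ahler
metric of bounded curvature, and they estimated the solution and its
existence time. We give a short proof of their theorem. The main step is
that the linear heat equation on $(1,1)$ forms approximates any such
initial metric by K\"ahler metrics of bounded curvature.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected non-compact complex manifold of complex
dimension $n$. Given a K\"ahler metric $g_0$, we look for K\"ahler metrics
$g(t)$, smooth on $M\times[0,T)$, which solve the K\"ahler Ricci flow
\begin{equation}\label{krf}
\frac{\p}{\p t}g_{i\bar j}=-R_{i\bar j},\qquad g(0)=g_0 .
\end{equation}
For complete $g_0$ of bounded curvature, such a solution was found by Shi
\cite{Shi1,Shi2}. Chau and Lee \cite{CL} discovered that it is enough for
$g_0$ to be uniformly equivalent to a K\"ahler metric $h$ of this kind.
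The purpose of this note is to give a simpler proof of their theorem.

Several partial results came before \cite{CL}. Simon \cite{Simon} treated
Riemannian metrics which are sufficiently $C^0$ close to $h$, and
Huang-Tam \cite{HT} obtained the K\"ahler version. Lee-Tam \cite{LT}
replaced closeness by a one-sided bound on the bisectional curvature of
$g_0$. Nearest to our argument is the work of Chau-Li-Tam
\cite{CLT1,CLT2}. They solved \eqref{krf} under the \emph{hypothesis} that
$g_0$ is a limit of bounded curvature K\"ahler metrics, all equivalent to
$h$ with one constant. They verified this hypothesis in special cases, for
instance when $g_0-h$ has a global potential of slow growth. For recent
work on the related questions of uniqueness and of singular initial data,
which is not used here, see \cite{HP,Cur}.

We keep the notation of \cite{CL}. Thus $h$ is a complete K\"ahler metric
with $|\Rm(h)|\le K$, and $S(c_1,c_2,h)$ is the set of smooth K\"ahler
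metrics $g$ with $c_1h\le g\le c_2h$. A solution to \eqref{krf} on
$M\times[0,T)$ is a \emph{bounded curvature solution equivalent to $g_0$}
if, whenever $0<t_1<t_2<T$, it is uniformly equivalent to $g_0$ on
$M\times[0,t_2]$ and has bounded curvature on $M\times[t_1,t_2]$. The
supremum of the times $T$ for which there is such a solution is denoted by
$T_{g_0}$. We will prove the following.

\begin{thm}[Chau-Lee]\label{main}
For every $g_0\in S(1,c,h)$ there is a bounded curvature solution $g(t)$
to \eqref{krf} on $M\times[0,T_h)$, equivalent to $g_0$. Furthermore,
there are positive constants $T(n,K)$ and $a(n,c,K)$ such that for
$0<t<T$,
\begin{enumerate}
\item $g(t)\in S(e^{-2nKt},2c,h)$;
\item $\sup_M|\Rm(g(t))|_{g(t)}\le a/t$.
\end{enumerate}
\end{thm}

\begin{rem}
This is \cite[Theorem 1.1]{CL}, with the values $C_1=2n$ and $C_2=2c$ for
the constants there, and with $T$ independent of $c$.
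\end{rem}

The main point is that the hypothesis of Chau-Li-Tam always holds.

\begin{thm}\label{approx}
Every $g_0\in S(1,c,h)$ is the $C^\infty_{loc}$ limit of a sequence of
K\"ahler metrics $g_j\in S(1,c_j,h)$, each of bounded curvature, with
$c_j\to c$.
\end{thm}

The obvious way to approximate $g_0$ is to modify it outside a compact
set, but this destroys the K\"ahler condition. Accordingly, the proof in
\cite{CL} passes through Hermitian metrics. It completes a large domain
conformally, runs the Chern Ricci flow for a short time, improves the
bounds by a local estimate on evolving balls, and repeats this on
shrinking domains until a definite time is reached. We instead let the
K\"ahler form of $g_0$ evolve for a moment by the Hodge heat equation of a
fixed metric. This equation is linear, so it can be solved globally with
data which are merely bounded, and it preserves both type and closedness.
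Shi's theorem applies to the resulting metrics, and the maximum principle
controls their flows up to time $T_h$.

In this way the Chern Ricci flow, the conformal completions, the iteration
and the local estimate \cite[Theorem 2.1]{CL} all become unnecessary. We
also do not use the existence theorems of \cite{CLT1,CLT2}. Apart from
standard evolution equations and linear parabolic theory, we quote only
the three facts (A)--(C) in \S2, each of which is needed in \cite{CL} as
well.

The tools themselves are not new. Closed solutions of the Hodge heat
equation on non-compact K\"ahler manifolds were constructed by Ni-Tam
\cite{NT}, under nonnegativity conditions on the curvature, in order to
solve the Poincar\'e-Lelong equation. The exhaustion and the integration
in time used in \S3 both have counterparts there. The heat equation has
also been used to regularize positive currents, for example in \cite{V}.
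The estimates in \S2 are variants of classical ones, whose sources are
indicated as we go.

In \S2 we derive a priori estimates for \eqref{krf}. Theorem \ref{approx}
is proved in \S3, and Theorem \ref{main} in \S4.

\section{A priori estimates for K\"ahler Ricci flow}

We write $\omega_\gamma$ for the K\"ahler form of a metric $\gamma$, and
$\Delta_\gamma=\gamma^{i\bar j}\p_i\p_{\bar j}$. Along a solution to
\eqref{krf}, $\Delta$ means $\Delta_{g(t)}$. We use the norm
$|\Rm|^2=\sum|R_{i\bar jk\bar l}|^2$ in a unitary frame; other conventions
change $K$ by a fixed factor. The following facts are standard.

\begin{enumerate}
\item[(A)] (Shi \cite{Shi1,Shi2}; see \cite[Theorem 2.1]{CLT1}.) From any
complete K\"ahler metric with $|\Rm|\le K$ there is a solution to
\eqref{krf} on an interval $[0,T_{\max})$, with curvature bounded on
compact subintervals, and unbounded as $t\to T_{\max}$ if
$T_{\max}<\infty$. There is $\tau=\tau(n,K)\in(0,T_{\max})$ such that
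$|\nabla^m\Rm|\le C(n,K,m)t^{-m/2}$ on $(0,\tau]$ for all $m\ge0$.

\item[(B)] (\cite{Shi2,Tam}.) There is a smooth proper function
$\rho:M\to[0,\infty)$ with $|\p\rho|_h+|\p\bar\p\rho|_h$ bounded.

\item[(C)] (Interior regularity; \cite[Corollary 1.2]{ShW},
\cite[Theorem 2.2]{CLT1}.) Let $g_j(t)$ be K\"ahler Ricci flows on
$M\times[0,T]$ with $\Lambda^{-1}h\le g_j(t)\le\Lambda h$ for a fixed
$\Lambda$. If the sequence $g_j(0)$ is bounded in $C^\infty_{loc}(M)$,
then the sequence $g_j(t)$ is bounded in $C^\infty_{loc}(M\times[0,T])$.
\end{enumerate}

Let $h(t)$, $0\le t\le\tau$, be the solution in (A) starting from $h$.
Integrating \eqref{krf} gives
\begin{equation}\label{ht}
e^{-Ct}h\le h(t)\le e^{Ct}h,\qquad C=C(n,K).
\end{equation}

For a continuous function $u$, the inequality
$(\p_t-\Delta_\gamma)u\le f$ is meant in the barrier sense: near each
point with $t>0$ there is a smooth function $v\le u$ which, at that point,
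equals $u$ and satisfies the inequality. We use the maximum principle in
the following form.

\begin{lma}\label{mp}
Let $\gamma(t)$, $0\le t\le T$, be K\"ahler metrics uniformly equivalent
to $h$. Let $u$ be bounded and continuous on $M\times[0,T]$, with
$(\p_t-\Delta_{\gamma(t)})u\le f$. Then the supremum of $u$ equals its
supremum over the set $\{t=0\}\cup\{f>0\}$.

In particular, if $u\le0$ at $t=0$, and $f\le Cu$ wherever $u>0$ for some
constant $C$, then $u\le0$.
\end{lma}

\begin{proof}
By (B), $\psi=\rho+At$ satisfies $(\p_t-\Delta_\gamma)\psi>0$ for large
$A$. For $\e>0$ the function $u-\e\psi$ attains its maximum. At a maximum
point either $t=0$ or $f\ge\e(\p_t-\Delta_\gamma)\psi>0$. Letting $\e\to0$
gives the first assertion. For the second, apply the first to $e^{-Ct}u$.
\end{proof}

Given a solution $g(t)$, let $\lambda_1\le\dots\le\lambda_n$ be its
eigenvalues relative to $h$. The next lemma is the computation behind
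Yau's Schwarz lemma and the Aubin-Yau second order estimate
\cite{Yau1,Yau2,Cao}, carried out for eigenvalues rather than traces.

\begin{lma}\label{eig}
Both $u=\log\lambda_n$ and $u=-\log\lambda_1$ satisfy
\[
\heat u\le K\tr_gh .
\]
\end{lma}

\begin{proof}
For a K\"ahler metric $\gamma$, the formula for its curvature $R^\gamma$
in holomorphic coordinates gives
$\Delta\log\gamma_{1\bar1}
=Q_\gamma-g^{k\bar l}R^\gamma_{k\bar l1\bar1}/\gamma_{1\bar1}$, where
\[
Q_\gamma=g^{k\bar l}\left(
\frac{\gamma^{p\bar q}\,\p_k\gamma_{1\bar q}\,\p_{\bar l}\gamma_{p\bar1}}
{\gamma_{1\bar1}}
-\frac{\p_k\gamma_{1\bar1}\,\p_{\bar l}\gamma_{1\bar1}}
{\gamma_{1\bar1}^2}\right).
\]
We have $Q_\gamma\ge0$ by the Cauchy-Schwarz inequality, and $Q_\gamma=0$
at the centre of normal coordinates for $\gamma$. The function
$v=\log(g_{1\bar1}/h_{1\bar1})$ lies between $\log\lambda_1$ and
$\log\lambda_n$. In its evolution the Ricci terms of $g$ cancel by
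\eqref{krf}, leaving
\[
\heat v=Q_h-Q_g-\frac{g^{k\bar l}R^h_{k\bar l1\bar1}}{h_{1\bar1}} .
\]
The last term has absolute value at most $K\tr_gh$. At a given point,
choose normal coordinates for $h$ in which $\p_1$ is an eigenvector for
$\lambda_n$. Then $v$ is the required barrier for $\log\lambda_n$. If
instead we choose normal coordinates for $g$ in which $\p_1$ is an
eigenvector for $\lambda_1$, then $-v$ is the required barrier for
$-\log\lambda_1$.
\end{proof}

We can now bound the metric. Estimates of this type appear in
\cite[Lemma 3.1]{CLT1} and \cite[Theorem 2.3]{CLT2}, where they either
lose a factor $n$ or depend on the curvature of $g(0)$.

\begin{prop}\label{c0}
Let $g(t)$ solve \eqref{krf} on $M\times[0,T]$, with $g(0)\in S(1,c,h)$.
Assume that $g(t)$ is uniformly equivalent to $h$ on $M\times[0,T]$, with
some constant.
\begin{enumerate}
\item[(i)] If $nKT<1$, then $(1-nKt)h\le g(t)\le c(1-nKt)^{-1}h$.
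\item[(ii)] If $T\le T_1<T_h$, then $\Lambda^{-1}h\le g(t)\le\Lambda h$,
where $\Lambda$ depends only on $c$, $h$ and $T_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The function $u=\log(1-nKt)-\log\lambda_1$ is bounded, and $u\le0$ at
$t=0$. Since $\tr_gh\le n/\lambda_1$, Lemma \ref{eig} gives
\[
\heat u\le\frac{nK}{1-nKt}\,(e^u-1).
\]
As $u$ is bounded, the right side is at most $Cu$ where $u>0$. So $u\le0$
by Lemma \ref{mp}, which is the lower bound. Now
$K\tr_gh\le nK/(1-nKt)$, and hence
\[
\heat\big(\log\lambda_n+\log(1-nKt)\big)\le0 .
\]
Lemma \ref{mp} gives the upper bound.

(ii) Since $T_1<T_h$, we may fix a solution $\tilde h(t)$ on
$M\times[0,T_1]$ with $\tilde h(0)=h$, and a constant $b$ with
$b^{-1}h\le\tilde h(t)\le bh$. Let $\mu_i$ be the eigenvalues of $g(t)$
relative to $\tilde h(t)$, and consider the bounded function
\[
\varphi(t)=\int_0^t\log\frac{\det g(s)}{\det\tilde h(s)}\,ds .
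\]
Then $\p_t\varphi=\sum_i\log\mu_i$. Both families solve the flow and
$\Ric=-\ddb\log\det$, so
\[
\omega_{g(t)}-\omega_{\tilde h(t)}=\theta+\ddb\varphi,\qquad
0\le\theta:=\omega_{g(0)}-\omega_h\le c\,\omega_h .
\]
Take the trace, first with $g$ and then with $\tilde h$. Using
$1-x^{-1}\le\log x\le x-1$, we get
\begin{align}
\heat\varphi&\ge\sum_i(\log\mu_i+\mu_i^{-1}-1)\ge0,\label{phi}\\
\left(\frac{\p}{\p t}-\Delta_{\tilde h}\right)\varphi
&=\sum_i(\log\mu_i-\mu_i+1)+\tr_{\tilde h}\theta\le nbc .\notag
\end{align}
Lemma \ref{mp}, applied to $-\varphi$ and to $\varphi-nbct$, shows that
$0\le\varphi\le nbcT_1$.

Let $u=\max\{\log\lambda_n,-\log\lambda_1\}$ and $A=Kb+1$. By Lemma
\ref{eig}, \eqref{phi} and $\tr_gh\le b\sum_i\mu_i^{-1}$,
\[
\heat(u-A\varphi)\le f:=nA-\sum_i\big(\mu_i^{-1}+A\log\mu_i\big).
\]
The function $x^{-1}+A\log x$ is bounded below on $(0,\infty)$ and tends
to $+\infty$ at both ends. So on $\{f>0\}$ we have $|\log\mu_i|\le C(n,A)$
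for every $i$, and therefore $u-A\varphi\le u\le C(n,A)+\log b$. At $t=0$
we have $u-A\varphi\le\log c$. By Lemma \ref{mp},
\[
u\le\max\{\log c,\ C(n,A)+\log b\}+AnbcT_1
\]
on $M\times[0,T]$, which proves (ii).
\end{proof}

Bounds on the metric imply bounds on the curvature; compare
\cite[Theorem 1.1]{ShW} and \cite[Lemma 2.1]{CL}. Since the dependence of
the constant matters to us, we include a proof. It merges the usual third
order and curvature estimates \cite{PSS,SoW,ShW} into one application of
the maximum principle.

\begin{prop}\label{curv}
Let $g(t)$ solve \eqref{krf} on $M\times[0,T]$, with $T\le\Lambda$ and
$\Lambda^{-1}h\le g(t)\le\Lambda h$. Then
$|\Rm(g(t))|\le a(n,K,\Lambda)/t$ on $M\times(0,T]$.
\end{prop}

\begin{proof}
Norms and covariant derivatives are those of $g(t)$, and $C,\kappa$ denote
positive constants depending only on $n,K,\Lambda$. Let $\hat h=h(\tau)$,
$E=\tr_g\hat h$ and $\Psi=\Gamma(g)-\Gamma(\hat h)$. By (A) and
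\eqref{ht}, we have $\kappa g\le\hat h\le Cg$, $|\Rm(\hat h)|\le C$ and
$|\nabla\Rm(\hat h)|\le C(1+|\Psi|)$. Also $0<E\le C$ and
$|\p E|\le C|\Psi|$. The standard evolution equations (see \cite{SoW})
therefore give
\begin{align*}
\heat E&\le-\kappa|\Psi|^2+C,\\
\heat|\Psi|^2&\le-|\bar\nabla\Psi|^2+C(1+|\Psi|^2),\\
\heat|\Rm|^2&\le-|\nabla\Rm|^2-|\bar\nabla\Rm|^2+C_n|\Rm|^3 .
\end{align*}
Put $N=(1+|\Rm|^2)^{1/2}$. The last line and the Cauchy-Schwarz inequality
give $(\p_t-\Delta)N\le C_nN^2$. Since $\bar\nabla\Psi=\Rm(\hat h)-\Rm(g)$,
we have $|\bar\nabla\Psi|^2\ge\frac12N^2-C$. So with $A=2C_n+2$, the
function $P=N+A|\Psi|^2\ge1$ satisfies
\[
\heat P\le-N^2+CP .
\]

Fix $p\in M$. Composing $\rho/r$ with a fixed cutoff function and taking
$r$ large, we obtain a compactly supported $\chi:M\to[0,1]$ with
$\chi(p)=1$ and $|\p\chi|+|\p\bar\p\chi|\le1$. Then $w=t\chi^2$ satisfies
$w+|(\p_t-\Delta)w|\le C$ and $|\p w|^2\le Cw$. For a constant $B>0$ to be
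chosen, consider a point where
\[
F=wP+BE
\]
is maximal on $\operatorname{supp}\chi\times[0,T]$. If $w=0$ there, then
$F\le CB$. Otherwise $\p F=0$ at this point, that is,
$w\,\p P=-P\,\p w-B\,\p E$. Hence
$|\p w||\p P|\le CP+CBw^{-1/2}|\Psi|$, and
\[
0\le\heat F\le-wN^2+CP-\kappa B|\Psi|^2+CB\big(w^{-1/2}|\Psi|+1\big).
\]
Multiply by $w$, and write $\xi=wN$ and $\zeta=w^{1/2}|\Psi|$, so that
$wP=\xi+A\zeta^2$. We obtain
\[
\xi^2+(\kappa B-CA)\zeta^2\le C\xi+CB(\zeta+1),
\]
with $C$ independent of $B$. Choose $B=(CA+1)/\kappa$. Then $\xi$ and
$\zeta$, and with them the maximum of $F$, are bounded in terms of
$n,K,\Lambda$. Since $t|\Rm|(p,t)\le F(p,t)$, the proposition follows.
\end{proof}

\section{An approximation result for K\"ahler metrics}

In this section we prove Theorem \ref{approx}. Let $\hat h=h(\e)$ for some
$\e\in(0,\tau]$, and let $\hat\omega$ be its K\"ahler form. By (A), the
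curvature of $\hat h$ and all of its covariant derivatives are bounded.
Norms and covariant derivatives now refer to $\hat h$. The constants $C$
may depend on $\hat h,c_1,c_2$; no uniformity in $\e$ will be needed.

\begin{lma}\label{smooth}
Let $\omega_0$ be the K\"ahler form of a metric in $S(c_1,c_2,\hat h)$.
There are real $(1,1)$ forms $\eta(s)$, smooth on $M\times[0,1]$, with
$\eta(0)=\omega_0$ and
\begin{enumerate}
\item[(i)] $|\eta|+s^{1/2}|\nabla\eta|+s|\nabla^2\eta|\le C$;
\item[(ii)] $d\eta(s)=0$;
\item[(iii)] $(c_1-Cs)\hat\omega\le\eta(s)\le(c_2+Cs)\hat\omega$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $L=-\frac12(dd^*+d^*d)$ and $\hat\Delta=-\frac12\nabla^*\nabla$ be the
Hodge Laplacian and the rough Laplacian of $\hat h$, normalized to equal
$\Delta_{\hat h}$ on functions. The operator $L$ commutes with $d$, and it
preserves real $(1,1)$ forms because $\hat h$ is K\"ahler. The
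Weitzenb\"ock formula reads
\begin{equation}\label{weitz}
L\sigma=\hat\Delta\sigma+\Rm(\hat h)*\sigma .
\end{equation}
Thus a form $\sigma$ of any degree which solves $\p_s\sigma=L\sigma$
satisfies
\begin{equation}\label{sub}
\heats|\sigma|^2\le C|\sigma|^2 .
\end{equation}

\begin{claim}
The equation $\p_s\eta=L\eta$, $\eta(0)=\omega_0$, has a solution by real
$(1,1)$ forms which is smooth on $M\times[0,1]$ and satisfies {\rm(i)}.
\end{claim}

Exhaust $M$ by smooth domains $\Omega_k\Subset\Omega_{k+1}$. Choose
$\chi_k\in C_c^\infty(\Omega_k)$ with $0\le\chi_k\le1$ and $\chi_k=1$ on
$\Omega_{k-1}$. By \eqref{weitz}, the equation is a linear parabolic
system with scalar principal part on the bundle of real $(1,1)$ forms, so
the classical theory \cite[Chapter VII]{LSU} applies. Let $\eta_k$ be the
solution on $\Omega_k\times[0,1]$ with initial value $\chi_k\omega_0$, all
of whose components vanish on $\p\Omega_k$. By \eqref{sub},
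$|\eta_k|^2\le e^{C}\sup_M|\omega_0|^2$. On a given compact set the
initial value equals $\omega_0$ for large $k$. So by the local Schauder
estimates up to $s=0$, a subsequence converges in
$C^\infty_{loc}(M\times[0,1])$ to a bounded solution $\eta$.

The bounds on the curvature of $\hat h$ and its derivatives provide $r>0$
with the following property. For every $x\in M$, the map $\exp_x$ is a
local diffeomorphism on $B(r)\subset T_xM$, and there $\exp_x^*\hat h$ is
equivalent to the Euclidean metric and bounded in each $C^m$, uniformly in
$x$. Apply the interior Schauder estimate to $\exp_x^*\eta$ on
$B(r\sqrt s)\times[s/2,s]$, rescaled to $B(r)\times[\frac12,1]$. This
gives (i) at $(x,s)$.

\begin{claim}
The solution $\eta$ satisfies {\rm(ii)} and {\rm(iii)}.
\end{claim}

The form $d\eta$ solves the heat equation with zero initial value, but we
know only that $|d\eta|\le Cs^{-1/2}$. We therefore integrate in time, and
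set
\[
\sigma(s)=\int_0^sd\eta(s')\,ds' .
\]
This form is smooth and bounded on $M\times[0,1]$, and $\sigma(0)=0$.
Because $d\omega_0=0$,
\[
L\sigma=\int_0^sd(L\eta)\,ds'=d\eta(s)-d\omega_0=\p_s\sigma .
\]
By \eqref{sub} and Lemma \ref{mp}, $\sigma\equiv0$. Hence
$d\eta=\p_s\sigma=0$, which is (ii).

Next, \eqref{weitz} and (i) give $|(\p_s-\hat\Delta)\eta|\le C$. Let $u$
be the largest eigenvalue of $\eta$ relative to $\hat\omega$. At a given
point take a unit $(1,0)$ eigenvector $X$ for $u$, and extend it by
parallel transport along radial geodesics, independently of $s$. Then
$|X|=1$ nearby, and $\nabla X=0$ and $\hat\Delta X=0$ at the point. So
$\eta_{X\bar X}$ is a barrier which shows that $(\p_s-\hat\Delta)u\le C$.
Lemma \ref{mp}, applied to $u-Cs$, gives $u\le c_2+Cs$. The same argument
for $-\eta$ gives the lower bound in (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
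Let $\delta>0$. By \eqref{ht} we can choose $\e$ so that
$e^{-\delta}h\le\hat h\le e^\delta h$. Then
$g_0\in S(e^{-\delta},ce^\delta,\hat h)$. Let $\eta(s)$ be given by Lemma
\ref{smooth}. For all small $s>0$, (ii) and (iii) show that $\eta(s)$ is
the K\"ahler form of a metric
\[
\gamma_s\in S(e^{-2\delta},ce^{2\delta},\hat h)
\subset S(e^{-3\delta},ce^{3\delta},h).
\]
By (i), the first two covariant derivatives of $\gamma_s$ with respect to
$\hat h$ are bounded, so $\gamma_s$ has bounded curvature. Moreover
$\gamma_s\to g_0$ in $C^\infty_{loc}$ as $s\to0$.

Now take $\delta=1/j$, and choose $s>0$ so small that, in addition,
$\gamma_s$ is within $1/j$ of $g_0$ in the $C^j$ norm of $h$ on
$\{\rho\le j\}$. Then $g_j=e^{3/j}\gamma_s$ has the required properties,
with $c_j=ce^{6/j}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}
Let $g_j\in S(1,c_j,h)$ be given by Theorem \ref{approx}. We may assume
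$c_j\le2c$. Let $g_j(t)$, $0\le t<T_j$, be the solution in (A) starting
from $g_j$. On compact subintervals of $[0,T_j)$ its curvature is bounded,
so it is uniformly equivalent to $h$ there.

Fix $0<T_1<T_h$. By Proposition \ref{c0}(ii) and then Proposition
\ref{curv}, there are constants $\Lambda$ and $a_1$, independent of $j$,
such that
\begin{equation}\label{unif}
\Lambda^{-1}h\le g_j(t)\le\Lambda h,\qquad t\,|\Rm(g_j(t))|\le a_1
\end{equation}
for all $t\in[0,T_1]\cap[0,T_j)$. Thus the curvature cannot blow up at a
time $T_j\le T_1$, and (A) gives $T_j>T_1$. Since $T_1$ was arbitrary,
$T_j\ge T_h$.

By \eqref{unif}, (C) and a diagonal argument, a subsequence of $g_j(t)$
converges in $C^\infty_{loc}(M\times[0,T_h))$. The limit $g(t)$ solves
\eqref{krf} with $g(0)=g_0$. It inherits \eqref{unif} for every $T_1<T_h$,
so it is a bounded curvature solution equivalent to $g_0$.

Finally, let $T=\min\{\tau(n,K),(2nK)^{-1}\}$, with $T=\tau$ if $K=0$.
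Note that $T\le\tau\le T_h$. Apply Proposition \ref{c0}(i) to $g_j(t)$ and
let $j\to\infty$. Since $1-x\ge e^{-2x}$ on $[0,\frac12]$, we get for
$0\le t<T$
\[
e^{-2nKt}h\le(1-nKt)h\le g(t)\le\frac{c}{1-nKt}\,h\le2c\,h .
\]
This is (1). In particular $\frac12h\le g(t)\le2ch$ on $[0,T)$, and
Proposition \ref{curv} with $\Lambda=\max\{2c,\tau\}$ gives (2), with $a$
depending only on $n,c,K$.
\end{proof}

\end{document}
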